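# Ramanujan congruences for Siegel modular forms without heat cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dewar–Richter theorem on Ramanujan-type congruences for Siegel modular forms of degree 2. It uses no filtrations, no heat or theta cycles, and no theory of Jacobi or Siegel forms modulo $p$. Symmetric functions reduce the problem to Swinnerton-Dyer's theorem in level one. Bol's identity reflects a half-integral weight $\kappa<p/2$ to $p+2-\kappa$. Non-existence then follows because no odd multiple of $p$ lies strictly between $p$ and $3p$.

## 1. Introduction

Let $p\ge5$ be prime, and let
$$F=\sum_{n,\,m,\,4nm-r^2\ge0}a(n,r,m)\,q^n\zeta^rq'^m$$
be a Siegel modular form of weight $k\in\mathbb Z$ for $\mathrm{Sp}_4(\mathbb Z)$ with $p$-integral rational coefficients. The operator $\mathbb D$ multiplies $a(n,r,m)$ by $4nm-r^2$. We say that $F$ has a *Ramanujan-type congruence at $b$* if $a(n,r,m)\equiv0\pmod p$ whenever $4nm-r^2\equiv b\pmod p$.

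**Theorem.** *Let $b\not\equiv0\pmod p$.*

1. *$F$ has a Ramanujan-type congruence at $b$ if and only if*
$$\mathbb D^{(p+1)/2}F\equiv-\Big(\frac bp\Big)\mathbb DF\pmod p.$$
2. *Suppose that $p>k$, that $p\ne2k-1$, and that $a(n,r,m)\not\equiv0\pmod p$ for some $(n,r,m)$ with $p\nmid\gcd(n,m)$. Then $F$ has no Ramanujan-type congruence at $b$.*

### Previous work

For even $k$ this is the main theorem of Dewar and Richter [DR]. Their proof adapts the method of Kiming and Olsson [KO] to Jacobi forms. Besides Swinnerton-Dyer's theorem, it uses:

- the $p$-integral structure theorem for weak Jacobi forms;
- Sofer's theorem on the weights of congruent Jacobi forms [So];
- Richter's theorem on the heat operator and the filtration [Ri];
- an analysis of the high and low points of heat cycles, modelled on [J].

Raum and Richter [RR] later extended the structure theory modulo $p$ to higher degree. Meher and Singh [MS] proved Hermitian analogues, again using heat cycles. Raum [Ra] studied relations among congruences in one variable through modular representation theory. I know of no earlier proof of the full theorem that is simpler than the original.

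### What is new

The contribution is the proof, which needs none of the four listed ingredients. It also avoids their one-variable counterparts in higher level, modular curves in characteristic $p$, and the $q$-expansion principle. The only result about modular forms modulo $p$ that we quote is Swinnerton-Dyer's level one theorem, which [DR] also uses. Lemma 1 replaces the structure theory, and the single formula (4) replaces the cycle analysis. The parity of $k$ plays no role.

The individual tools are classical. The operator $\Theta$ below goes back to Serre and Swinnerton-Dyer, and is used at all cusps in [Si, D]. Descent to level one by multiplying conjugates is familiar from Sturm [St]. Multiplication by $p$-th powers is a standard device for Ramanujan congruences [KO, D]. Bol's identity is well known in the $p$-adic theory [C], and the theta decomposition is applied to Siegel forms modulo $p$ in [BK].

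## 2. Classical facts

Let $\mathcal O\subset\mathbb C$ be the localization of the ring of all algebraic integers at a maximal ideal above $p$, and let $\mathbb F$ be its residue field. A bar denotes the reduction of a $q$-expansion from $\mathcal O$ to $\mathbb F$. With $q=e^{2\pi i\tau}$ and $E_j$ the normalized Eisenstein series, put
$$\theta=q\frac d{dq},\qquad A=E_{p-1},\qquad B=E_{p+1}.$$

**(F1) Level one** [SD, §3, Theorem 2]. The level one forms with coefficients in $\mathcal O$ make up the graded polynomial ring $\mathcal O[E_4,E_6]$. It contains $A$ and $B$, and $\bar A=1$, $\bar B=\bar E_2$. In the polynomial ring $R=\mathcal O[E_4,E_6]\otimes_{\mathcal O}\mathbb F$, the elements $A$ and $B$ are coprime. The kernel of the $q$-expansion map $R\to\mathbb F[[q]]$ is $(A-1)$. (This is the usual statement over $\mathbb F_p$, with scalars extended.)

Let $G=\mathrm{Mp}_2(\mathbb Z)$. An element $\gamma\in G$ is a matrix in $\mathrm{SL}_2(\mathbb Z)$, with bottom row $(c,d)$ say, together with a branch of $\sqrt{c\tau+d}$. It acts in weight $\kappa\in\frac12\mathbb Z$ by $(f|_\kappa\gamma)(\tau)=(\sqrt{c\tau+d})^{-2\kappa}f(\gamma\tau)$.

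**(F2) Derivatives.** Let $f$ be any holomorphic function on the upper half plane. The Serre derivative $\partial_\kappa=\theta-\frac\kappa{12}E_2$ satisfies $(\partial_\kappa f)|_{\kappa+2}\gamma=\partial_\kappa(f|_\kappa\gamma)$, by the transformation law of $E_2$. For integers $j\ge0$, *Bol's identity* [Bo] states that
$$(\theta^{j+1}f)|_{j+2}\gamma=\theta^{j+1}(f|_{-j}\gamma).$$
It follows by substituting $w\mapsto\gamma w$ in Cauchy's integral for $f^{(j+1)}(\gamma\tau)$.

**(F3) Theta decomposition** [EZ, §§5–6]. Fix $m\ge1$. The $m$-th Fourier–Jacobi coefficient of $F$ has the theta components
$$h_r(\tau)=\sum_{n\ge r^2/4m}a(n,r,m)\,q^{(4nm-r^2)/4m},$$
which depend only on $r$ modulo $2m$. In weight $k-\frac12$, the two standard generators of $G$ act by
$$h_r\mapsto e^{-2\pi ir^2/4m}h_r,\qquad h_r\mapsto\frac{e^{\pi i/4}}{\sqrt{2m}}\sum_{s\bmod 2m}e^{2\pi irs/2m}h_s.$$
These matrices define a Weil representation, which has finite image [Br, §1.1].

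**(F4) Small weights** [I]. If $F$ is not constant, then $k\ge4$.

## 3. Forms in one variable

Fix a positive multiple $N$ of $24$ that is prime to $p$. For $\kappa\in\frac12\mathbb Z_{\ge0}$, let $M_\kappa$ consist of the holomorphic functions on the upper half plane whose $G$-orbit in weight $\kappa$ is finite and consists of functions with expansions in $\mathcal O[[q^{1/N}]]$.

The direct sum $M=\bigoplus_\kappa M_\kappa$ is a graded ring on which $G$ acts, and $M^G=\mathcal O[E_4,E_6]$. Adding the reduced expansions of the homogeneous components gives a ring homomorphism $M\to\mathbb F[[q^{1/N}]]$, $f\mapsto\bar f$. For $f,g\in M$ we write
$$f\equiv g\quad\text{if}\quad\overline{f|\gamma}=\overline{g|\gamma}\ \text{ for every }\gamma\in G.$$

For an integer $u$ prime to $p$, choose $\sqrt u\in\mathcal O^\times$. Let $\sigma_u$ be the ring automorphism of $M$ that multiplies $M_\kappa$ by $u^\kappa=(\sqrt u)^{2\kappa}$. It commutes with $G$.

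**Lemma 1.**

(a) *If $f\in M$ and $f\equiv0$, then $\sigma_uf\equiv0$.*

(b) *Let $f\in M_\kappa$ with $\kappa<p-1$. Suppose that $B^nf\equiv Ag$, where $g\in M$ and both sides are homogeneous of the same weight. Then $f\equiv0$.*

*Proof.* Choose a subgroup $H\subset G$ of finite index $d$ that fixes $f$, and also $g$ in case (b). For $x\in M^H$, let $e_1(x),\dots,e_d(x)\in M^G$ be the elementary symmetric functions of the elements $x|\gamma$, $\gamma\in H\backslash G$. Each $x|\gamma$ is a root of $X^d-e_1(x)X^{d-1}+\dots\pm e_d(x)$, and $\mathbb F[[q^{1/N}]]$ is a domain. Hence
$$x\equiv0\iff\overline{e_i(x)}=0\ \text{ for }1\le i\le d.$$

(a) By (F1), the image of each $e_i(f)$ in $R$ lies in $(A-1)$. This ideal is stable under $\sigma_u$, because $u^{p-1}=1$ in $\mathbb F$. So it also contains the image of $\sigma_ue_i(f)=e_i(\sigma_uf)$. Thus $\sigma_uf\equiv0$.

(b) The level one forms $B^{ni}e_i(f)$ and $A^ie_i(g)$ have the same weight and the same reduced expansion. They are therefore equal in $R$, since $(A-1)$ contains no nonzero homogeneous element. As $A$ and $B$ are coprime, $A^i$ divides $e_i(f)$ in $R$. But $e_i(f)$ has weight $i\kappa<i(p-1)$, so it is zero in $R$. Thus $f\equiv0$. ∎

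Define $\Theta:M_\kappa\to M_{\kappa+p+1}$ by
$$\Theta f=\frac\kappa{12}Bf+A\,\partial_\kappa f.\tag{1}$$
By (F1) and (F2), $\Theta$ commutes with $G$, and $\overline{\Theta f}=\theta\bar f$.

Since $p\nmid N$, every exponent in $\frac1N\mathbb Z$ has a residue in $\mathbb F_p$. For $f\in M_\kappa$, let $S(f)\subset\mathbb F_p$ be the set of residues of those exponents that occur with nonzero coefficient in some $\overline{f|\gamma}$. As $\theta q^\nu=\nu q^\nu$, for every $P\in\mathbb Z[X]$ we have
$$P(\Theta)f\equiv0\iff P\text{ vanishes on }S(f).\tag{2}$$

**Proposition 2.** *For $f\in M_\kappa$, the set $S(f)$ is stable under multiplication by nonzero squares.*

*Proof.* Choose $P\in\mathbb Z[X]$ whose zero set in $\mathbb F_p$ is $S(f)$, so that $P(\Theta)f\equiv0$. For $u$ prime to $p$ we have
$$\sigma_u\Theta^if=u^{\kappa+i(p+1)}\Theta^if\equiv u^\kappa(u^2\Theta)^if.$$
Lemma 1(a) therefore gives $P(u^2\Theta)f\equiv0$. By (2), $u^2S(f)\subset S(f)$. ∎

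**Proposition 3.** *Let $\kappa\in\frac12+\mathbb Z$ satisfy $3<\kappa<p-1$ and $\kappa\ne p/2$. If $f\in M_\kappa$ and $f\not\equiv0$, then $S(f)\supset\mathbb F_p^\times$.*

*Proof.* Iterating (1) gives
$$\Theta^nf\in 12^{-n}\prod_{i=0}^{n-1}\big(\kappa+i(p+1)\big)\,B^nf+AM.$$
If the product is a unit of $\mathcal O$, then Lemma 1(b) shows that $\Theta^nf$ is not congruent to a multiple of $A$ of the same weight. In other words,
$$\Theta^nf\equiv Ag\ \text{ with equal weights}\quad\Longrightarrow\quad p\mid 2\kappa+2i\ \text{ for some }0\le i<n.\tag{3}$$
Our hypotheses give $p\nmid2\kappa$. So (3), with $n=1$ and $g=0$, shows that $\Theta f\not\equiv0$. Hence $S(f)$ contains a nonzero element.

*Reduction to $\kappa>p/2$.* Suppose that $\kappa<p/2$. Then $j=p/2-\kappa$ is a positive integer. With $\eta$ the Dedekind eta function, put
$$f^*=\eta^p\,\theta^{j+1}\big(\eta^{-p}f\big).\tag{4}$$
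Recall that $\eta$ has no zeros in the upper half plane, and that $G$ acts on it in weight $\frac12$ by a character. Apply Bol's identity to $\eta^{-p}f$, which has weight $-j$. The character cancels, and in weight $\kappa^*=p/2+j+2=p+2-\kappa$ we obtain
$$f^*|\gamma=\eta^p\,\theta^{j+1}\big(\eta^{-p}\,(f|\gamma)\big).$$
These functions are finite in number. Their expansions lie in $\mathcal O[[q^{1/N}]]$, because $\eta\in q^{1/24}\mathbb Z[[q]]^\times$ and $\theta$ does not lower the order in $q$. So $f^*\in M_{\kappa^*}$.

In characteristic $p$, a derivation commutes with multiplication by $p$-th powers. Hence $\overline{f^*|\gamma}=\theta^{j+1}\,\overline{f|\gamma}$, and so $S(f^*)=S(f)\setminus\{0\}\ne\emptyset$. Finally, $3<\kappa<p/2$ gives $p/2<\kappa^*<p-1$. We may therefore replace $f$ by $f^*$.

*The case $p/2<\kappa<p-1$.* Put $t=(p+1)/2$, and suppose that $S(f)$ misses a nonzero residue. By Proposition 2, the nonzero elements of $S(f)$ all have the same Legendre symbol $\varepsilon$. By (2),
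$$\Theta^tf\equiv\varepsilon\,\Theta f\equiv\varepsilon A^t\,\Theta f.$$
The outer terms both have weight $\kappa+t(p+1)$. By (3), $p$ divides one of
$$2\kappa,\quad2\kappa+2,\quad\dots,\quad2\kappa+p-1.$$
These are odd integers strictly between $p$ and $3p$, a contradiction. ∎

## 4. Proof of the Theorem

If $F$ is constant, then part 1 is trivial and part 2 is vacuous. By (F4) we may thus assume $k\ge4$. Let $\Sigma\subset\mathbb F_p^\times$ be the set of nonzero residues of $4nm-r^2$, taken over all triples with $a(n,r,m)\not\equiv0\pmod p$. Then $F$ has a Ramanujan-type congruence at $b$ exactly when $b\notin\Sigma$.

The transformation law of $F$ under $\mathrm{GL}_2(\mathbb Z)$ gives
$$a(n,r,m)=(-1)^ka(m,r,n)=a(n,\,r+2n,\,n+r+m).\tag{5}$$
These three triples have the same value of $4nm-r^2$. Unless $p$ divides all of $n,r,m$, one of them has last entry prime to $p$. So in the definition of $\Sigma$ it suffices to use triples with $p\nmid m$.

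Fix such an $m$ and take $N=24m$. The two matrices in (F3) have entries in $\mathcal O$ and generate a finite group. So each $h_r$ has a finite orbit, consisting of $\mathcal O$-linear combinations of the $h_s$. It follows that $h_r\in M_{k-1/2}$, and that every exponent occurring in $\overline{h_r|\gamma}$ occurs in some $\bar h_s$. The contribution of this $m$ to $\Sigma$ is therefore exactly
$$\bigcup_{r\bmod2m}4m\cdot\big(S(h_r)\setminus\{0\}\big).\tag{6}$$

*Part 1.* By (6) and Proposition 2, $\Sigma$ is stable under multiplication by nonzero squares. Hence $b\notin\Sigma$ if and only if $\big(\frac sp\big)=-\big(\frac bp\big)$ for all $s\in\Sigma$. By Euler's criterion, this says that $s^{(p+1)/2}=-\big(\frac bp\big)s$ for all $s\in\Sigma$. Coefficient by coefficient, that is the stated congruence.

*Part 2.* By the hypothesis and (5), there is a triple with $p\nmid m$ and $a(n,r,m)\not\equiv0\pmod p$. The corresponding $h_r$ satisfies $h_r\not\equiv0$. Its weight $\kappa=k-\frac12$ satisfies $3<\kappa<p-1$ because $4\le k<p$, and $\kappa\ne p/2$ because $p\ne2k-1$. By Proposition 3 and (6), $\Sigma=\mathbb F_p^\times$. In particular $b\in\Sigma$. ∎
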